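\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\zz}{\mathfrak z}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\SL}{\operatorname{SL}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{conjecture*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Lifts of theta blocks related to root systems: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
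Dittmann and Wang proved that the Gritsenko lift of the theta block $\vartheta_R$ of a root system $R$ is a Borcherds product whenever $\vartheta_R$ has $q$-order $1$. We give a short proof which makes no use of the modularity or the divisors of the two lifts, nor of the classification of root systems. It rests on an elementary bound for the multiplicity at the origin of a theta function for the lattice $D_n$. The same argument proves the theta block conjecture of Gritsenko, Poor and Yuen, which was first established by Wang and Williams.
\end{abstract}

\maketitle

\section{Introduction}
Many Jacobi forms in the sense of Eichler and Zagier \cite{EZ85} can be built from the two functions
\[
\eta(\tau)=q^{1/24}\prod_{j\geq1}(1-q^j),\qquad
\vartheta(\tau,z)=q^{1/8}(\zeta^{1/2}-\zeta^{-1/2})\prod_{j\geq1}(1-q^j)(1-q^j\zeta)(1-q^j\zeta^{-1}),
\]
where $q=e^{2\pi i\tau}$ and $\zeta=e^{2\pi iz}$ with $\tau\in\HH$ and $z\in\C$. A pure theta block of weight $k$ is a product
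\[
\Theta(\tau,z)=\eta(\tau)^{2k}\prod_{i=1}^n\frac{\vartheta(\tau,a_iz)}{\eta(\tau)},\qquad a_1,\dots,a_n\in\Z_{>0}.
\]
Its index is $\frac12\sum a_i^2$ and its order of vanishing in $q$ is $(k+n)/12$. The theory of these functions is due to Gritsenko, Skoruppa and Zagier \cite{GSZ}.

Jacobi forms give rise to paramodular forms in two ways, through the Gritsenko lift $G$, which is an infinite sum, and through the Borcherds lift $B$, which is an infinite product. Both are built from the index raising Hecke operators $T_-(m)$. Gritsenko, Poor and Yuen \cite{GPY} predicted that the two constructions meet in the following situation.

\begin{conjecture*}[Theta Block Conjecture]
If a pure theta block $\Theta$ of $q$-order $1$ is a holomorphic Jacobi form of positive integral weight and index, then $G(\Theta)=B(-(\Theta|T_-(2))/\Theta)$.
\end{conjecture*}

Infinite families of such theta blocks come from root systems. Every root system $R$ has a theta block $\vartheta_R$ in $\rk(R)$ elliptic variables, which is a holomorphic Jacobi form of lattice index (see Section \ref{sec:Jacobi}). The purpose of this paper is to give an elementary proof of the following result of Dittmann and Wang \cite[Theorem 5.1]{DW}.

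\begin{thm*}[Theorem \ref{thm:main}]
For every root system $R$ whose theta block $\vartheta_R$ has $q$-order $1$,
\[
G(\vartheta_R)=B\Big(-\frac{\vartheta_R|T_-(2)}{\vartheta_R}\Big).
\]
\end{thm*}

We know of two earlier proofs, and both compare divisors of orthogonal modular forms. Dittmann and Wang list the eight possible root systems, three of which had been treated in \cite{Gri18,GW}. For each of them they construct a reflective Borcherds product and show that $G(\vartheta_R)$ vanishes on its divisor. Wang and Williams \cite[Theorem 1.3]{WW21} then found a uniform and much shorter proof. They establish the corresponding identity for the weak Jacobi forms
\begin{equation}\label{eq:Thetan}
\Theta_n(\tau,\zz)=\eta(\tau)^{24-3n}\prod_{i=1}^n\vartheta(\tau,z_i),\qquad 1\leq n\leq 11,
\end{equation}
of index $D_n$, extending the case $n\leq8$ from \cite{GPY}. The theorem and the conjecture follow by pullback. For $n>8$ the lifts have poles. Their proof therefore uses both singular theta lifts of Borcherds \cite{Bor98}, the description of their zeros and poles, and a Koecher principle for modular forms with poles on a hyperplane arrangement which satisfies Looijenga's condition.

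We keep the reduction to $\Theta_n$ and dispense with all of these tools. The two lifts of $\Theta_n$ are treated as formal power series in $q$ and a second variable $\xi$. They are symmetric in $q$ and $\xi$, so if they first differ at $\xi^m$, the difference there is a weak Jacobi form of weight $12-n$ and index $m$ which is divisible by $q^m$. By the valence formula it vanishes at $\zz=0$ to order at least $12m-(12-n)$. A short induction on $n$ shows that this order is at most $\max(n,4)m$. This forces $m=1$, where the two lifts agree by definition. Apart from basic complex analysis, the proof uses only the standard properties of $\eta$, $\vartheta$ and $T_-(m)$ and the valence formula for $\SL_2(\Z)$.

The idea of playing the symmetry against the $q$-order of the first non-zero Fourier--Jacobi coefficient is Aoki's \cite{Aok00}. Wang and Williams \cite[Section 3]{WW20} combined it with Wirthm\"uller's structure theorem \cite{Wir92} to bound dimensions of spaces of orthogonal modular forms. Restriction from $D_n$ to $D_{n-1}$ and division by $\prod\vartheta(\tau,z_i)$ are familiar from the work of Adler and Gritsenko \cite{AG} on rings of Jacobi forms. Our contribution is the observation that Aoki's method proves the identity between the two lifts outright, together with a direct proof of the one estimate it needs, so that no structure theorem is required.

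The argument does not depend on root systems, and so it also recovers the following result of \cite{WW21}.

\begin{cor*}[Corollary \ref{cor:conjecture}]
The theta block conjecture is true.
\end{cor*}

Sections \ref{sec:Jacobi} and \ref{sec:lifts} fix the notation for Jacobi forms and for the two lifts. Section \ref{sec:Dn} contains the estimate for $D_n$ and the resulting uniqueness statement for symmetric series. In Section \ref{sec:proof} we apply it to $\Theta_n$ and obtain the theorem and the corollary.

\section{Jacobi forms of lattice index}\label{sec:Jacobi}
Put $e(x)=e^{2\pi ix}$. Throughout, $L$ is an even positive definite lattice with dual $L^\vee$. For $\ell\in L^\vee$ and $\zz\in\C\otimes L$ we write $\zeta^\ell=e((\ell,\zz))$.

\begin{definition}
Let $k\in\Z$ and $m\in\Z_{>0}$. A weak Jacobi form of weight $k$ and index $m$ for $L$ is a holomorphic function $\varphi$ on $\HH\times(\C\otimes L)$ such that
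\begin{align}
\varphi\Big(\frac{a\tau+b}{c\tau+d},\frac{\zz}{c\tau+d}\Big)&=(c\tau+d)^k\,e\Big(\frac{mc(\zz,\zz)}{2(c\tau+d)}\Big)\varphi(\tau,\zz),&&\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\SL_2(\Z),\label{eq:modular}\\
\varphi(\tau,\zz+x\tau+y)&=e\big(-m\tau(x,x)/2-m(x,\zz)\big)\varphi(\tau,\zz),&&x,y\in L,\label{eq:elliptic}
\end{align}
and which has an expansion
\[
\varphi(\tau,\zz)=\sum_{t\in\Z_{\geq0}}c_t(\zz)q^t,\qquad c_t(\zz)=\sum_{\ell\in L^\vee}c(t,\ell)\zeta^\ell.
\]
The space of these functions is denoted by $J^w_{k,L,m}$. We call $\varphi$ a holomorphic Jacobi form if $c(t,\ell)=0$ whenever $2tm<(\ell,\ell)$. Forms of index $1$ for $L$ are also said to have index $L$.
\end{definition}

Weights and indices add under multiplication. The function $\eta$ is modular of weight $1/2$ with a multiplier system $\nu_\eta$ satisfying $\nu_\eta^{24}=1$. The function $\vartheta$ is a classical Jacobi form of weight and index $1/2$ with multiplier system $\nu_\eta^3$. In particular,
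\begin{equation}\label{eq:theta}
\vartheta(\tau,z+\lambda\tau+\mu)=(-1)^{\lambda+\mu}e(-\lambda^2\tau/2-\lambda z)\vartheta(\tau,z),\qquad\lambda,\mu\in\Z.
\end{equation}
For fixed $\tau$, its zeros are the points of $\Z\tau+\Z$, and they are simple.

For $\varphi\in J^w_{k,L,1}$ and $m\geq1$ the index raising Hecke operator is given by
\begin{equation}\label{eq:Hecke}
\varphi|T_-(m)(\tau,\zz)=\frac1m\sum_{\substack{ad=m,\ a>0\\0\leq b<d}}a^k\varphi\Big(\frac{a\tau+b}{d},a\zz\Big)
=\sum_{\substack{ad=m\\a>0}}a^{k-1}\sum_{t\geq0}c_{dt}(a\zz)q^{at},
\end{equation}
where the second expression results from summing over $b$. This function satisfies \eqref{eq:modular} and \eqref{eq:elliptic} with weight $k$ and index $m$ (see \cite[\S4]{EZ85} for rank one and \cite{Gri94} in general). Hence it lies in $J^w_{k,L,m}$.

Finally, let $R$ be a reduced root system with $N$ positive roots. Write each positive root in terms of the simple roots as $r=\sum_f\gamma_{r,f}f$. For a vector $\zz=(z_f)$ indexed by the simple roots put $\gamma_r(\zz)=\sum_f\gamma_{r,f}z_f$. The lattice $\underline R$ is $\Z^{\rk(R)}$ with the form $(\zz,\zz)=\sum_{r>0}\gamma_r(\zz)^2$, and the theta block of $R$ is
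\[
\vartheta_R(\tau,\zz)=\eta(\tau)^{\rk(R)-N}\prod_{r>0}\vartheta(\tau,\gamma_r(\zz)).
\]
By \cite[Theorem 10.1]{GSZ} it is a holomorphic Jacobi form of weight $\rk(R)/2$ and index $\underline R$ with multiplier system $\nu_\eta^{\rk(R)+2N}$. The lattice $\underline R$ may be odd. As in \cite{DW}, we regard $\vartheta_R$ as a Jacobi form for the sublattice $\underline R_{\mathrm{ev}}$ of vectors of even norm.

\section{The Gritsenko lift and the Borcherds lift}\label{sec:lifts}
Let $\xi$ be a variable. For $\varphi\in J^w_{k,L,1}$ we define the formal series
\begin{equation}\label{eq:G}
G(\varphi)=\sum_{m\geq1}\big(\varphi|T_-(m)\big)\xi^m=\sum_{a,d\geq1}\sum_{t\geq0}a^{k-1}c_{dt}(a\zz)\,q^{at}\xi^{ad}.
\end{equation}
We view it as a power series in $q$ and $\xi$ whose coefficients are entire functions of $\zz$. Such a series is called \emph{symmetric} if it is unchanged when $q$ and $\xi$ are exchanged. Exchanging $d$ and $t$ shows that the terms with $t\geq1$ in \eqref{eq:G} form a symmetric series.

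Fix $v\in\R\otimes L$ which is orthogonal to no non-zero vector of $L^\vee$, and write $\ell>0$ if $(\ell,v)>0$. For $\psi\in J^w_{0,L,1}$ with integral Fourier coefficients $c(t,\ell)$ we define
\begin{equation}\label{eq:B}
B(\psi)=\eta(\tau)^{c(0,0)}\prod_{\ell>0}\Big(\frac{\vartheta(\tau,(\ell,\zz))}{\eta(\tau)}\Big)^{c(0,\ell)}\xi^C\exp(-G(\psi)),\qquad
C=\frac{1}{2\rk(L)}\sum_{\ell\in L^\vee}c(0,\ell)(\ell,\ell).
\end{equation}
The choice of $v$ affects only the sign of $B(\psi)$. For $L=D_n$ and $L=\underline R_{\mathrm{ev}}$ we take a vector $v$ with positive coordinates.

\begin{remark}\label{rmk:modular}
Put $\xi=e(\omega)$, and let $U$ be the hyperbolic plane. If $\varphi$ is a holomorphic Jacobi form with $c(0,0)=0$, then \eqref{eq:G} is the Fourier--Jacobi expansion of a holomorphic modular form of weight $k$ for $\widetilde{\mathrm O}^+(2U\oplus L(-1))$, the Gritsenko lift of $\varphi$ \cite[Theorem 3.1]{Gri94}. Likewise \eqref{eq:B} is the Fourier--Jacobi expansion of a meromorphic modular form of weight $c(0,0)/2$, with a character, for the same group, the Borcherds product of $\psi$ (see \cite[Theorem 13.3]{Bor98} and \cite[Theorem 4.2]{Gri18}). Since these forms are determined by their expansions, an identity between the two series is the same as an identity between the two modular forms. These results, and the holomorphy of $\vartheta_R$ at infinity, serve only to interpret the main theorem in this way. They are not used to prove the identity of series.
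\end{remark}

\section{Vanishing orders of Jacobi forms for \texorpdfstring{$D_n$}{Dn}}\label{sec:Dn}
For $n\geq1$ let $D_n=\{x\in\Z^n: x_1+\dots+x_n\in2\Z\}$ with the standard scalar product, so that $D_1=2\Z$. For a non-zero entire function $g$ of $\zz=(z_1,\dots,z_n)$ we denote by $\mult(g)$ its multiplicity at the origin, that is, the least degree of a monomial in its Taylor series.

\begin{lem}\label{lem:mult}
Fix $\tau\in\HH$ and $m\in\Z$. Let $g$ be a non-zero entire function on $\C^n$ which satisfies \eqref{eq:elliptic} with index $m$ for $L=D_n$. Then $\mult(g)\leq\max(n,4)\,m$.
\end{lem}
\begin{proof}
We use induction on $n$. If $n=1$, then $g'/g$ has period $2$ and changes by $-4\pi im$ under $z\mapsto z+2\tau$. By the argument principle $g$ has exactly $4m$ zeros modulo $2\Z\tau+2\Z$, counted with multiplicity. Hence $\mult(g)\leq4m$.

Let $n\geq2$ and put $\theta(\zz)=\prod_{i=1}^n\vartheta(\tau,z_i)$. We have $\mult(\theta)=n$. Moreover $\theta$ satisfies \eqref{eq:elliptic} with index $1$, because the signs in \eqref{eq:theta} cancel for $x,y\in D_n$. Let $a\geq0$ be the least of the orders of vanishing of $g$ along the $n$ hyperplanes $z_i=0$. Since $n\geq2$, each coordinate maps $D_n$ onto $\Z$. By \eqref{eq:elliptic}, the function $g$ therefore vanishes to order at least $a$ along all hyperplanes $z_i=\lambda\tau+\mu$ with $\lambda,\mu\in\Z$. These hyperplanes, each taken once, form the divisor of $\theta$. Thus $h=g/\theta^a$ is entire, and it satisfies \eqref{eq:elliptic} with index $m-a$.

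By the choice of $a$, the restriction $h_0$ of $h$ to some hyperplane $z_i=0$ is non-zero. This hyperplane meets $D_n$ in $D_{n-1}$, so the induction hypothesis gives
\[
0\leq\mult(h)\leq\mult(h_0)\leq\max(n-1,4)(m-a).
\]
In particular $m-a\geq0$, and
\[
\mult(g)=na+\mult(h)\leq na+\max(n,4)(m-a)\leq\max(n,4)\,m.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:order}
If a non-zero $\varphi\in J^w_{k,D_n,m}$ is divisible by $q^t$, then $12t\leq k+\max(n,4)\,m$.
\end{lem}
\begin{proof}
Consider the Taylor expansion $\varphi(\tau,\zz)=\sum_\alpha f_\alpha(\tau)\zz^\alpha$. Every $f_\alpha$ is a power series in $q$ divisible by $q^t$. Choose a multi-index $\alpha$ of least degree $|\alpha|$ with $f_\alpha\neq0$. Comparing the coefficients of $\zz^\alpha$ in \eqref{eq:modular} shows that $f_\alpha$ is a modular form of weight $k+|\alpha|$ for $\SL_2(\Z)$. The valence formula yields $12t\leq k+|\alpha|$. For any $\tau$ with $f_\alpha(\tau)\neq0$, the function $\varphi(\tau,\cdot)$ has multiplicity $|\alpha|$ at the origin. So $|\alpha|\leq\max(n,4)m$ by Lemma \ref{lem:mult}.
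\end{proof}

We can now apply Aoki's argument.

\begin{prp}\label{prp:unique}
Let $1\leq n\leq11$ and $k=12-n$. A symmetric series $F=\sum_{m\geq2}\varphi_m\xi^m$ with $\varphi_m\in J^w_{k,D_n,m}$ is zero.
\end{prp}
\begin{proof}
Otherwise let $m\geq2$ be minimal with $\varphi_m\neq0$. Then $F$ is divisible by $\xi^m$, and by symmetry also by $q^m$. Hence $\varphi_m$ is divisible by $q^m$. Lemma \ref{lem:order} gives $12m\leq k+\max(n,4)m$, which is the same as $\min(k,8)\,m\leq k$. As $1\leq k\leq11$, this contradicts $m\geq2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
Let $1\leq n\leq11$ and $k=12-n$. The theta block $\Theta_n$ in \eqref{eq:Thetan} has multiplier system $\nu_\eta^{24}=1$ and belongs to $J^w_{k,D_n,1}$. With $\zeta_i=e(z_i)$, its product expansion reads
\begin{equation}\label{eq:product}
\Theta_n(\tau,\zz)=q\,\delta(\zz)P(q,\zz),
\end{equation}
where
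\[
\delta(\zz)=\prod_{i=1}^n(\zeta_i^{1/2}-\zeta_i^{-1/2}),\qquad
P(q,\zz)=\prod_{d\geq1}\Big((1-q^d)^{2k}\prod_{i=1}^n(1-q^d\zeta_i)(1-q^d\zeta_i^{-1})\Big).
\]
We begin with a standard computation (cf.\ \cite[Section 6]{GPY}).

\begin{lem}\label{lem:psi}
The function $\psi_n=-(\Theta_n|T_-(2))/\Theta_n$ lies in $J^w_{0,D_n,1}$. The coefficients of its $q$-expansion are Laurent polynomials over $\Z$ in the $\zeta_i^{1/2}$, and
\begin{equation}\label{eq:q0}
\psi_n=2k+\sum_{i=1}^n(\zeta_i+\zeta_i^{-1})+O(q).
\end{equation}
\end{lem}
\begin{proof}
The numerator is a linear combination of $\Theta_n(2\tau,2\zz)$, $\Theta_n(\frac\tau2,\zz)$ and $\Theta_n(\frac{\tau+1}2,\zz)$. Each of these vanishes when some $z_i$ lies in $\Z\tau+\Z$. Since $\Theta_n$ has simple zeros along these hypersurfaces and no others, $\psi_n$ is holomorphic. It transforms with weight $k-k=0$ and index $2-1=1$.

Write $P=\sum_{j\geq0}p_j(\zz)q^j$. The $p_j$ are Laurent polynomials over $\Z$ in the $\zeta_i$, with $p_0=1$ and $p_1=-2k-\sum_i(\zeta_i+\zeta_i^{-1})$. From \eqref{eq:Hecke} and \eqref{eq:product} we get
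\[
\psi_n=-P(q,\zz)^{-1}\Big(\sum_{j\geq0}p_{2j+1}(\zz)q^j+2^{k-1}q\,P(q^2,2\zz)\prod_{i=1}^n(\zeta_i^{1/2}+\zeta_i^{-1/2})\Big),
\]
and the remaining assertions can be read off from this formula.
\end{proof}

The next statement is the identity of \cite[Theorem 1.3]{WW21}, written in terms of formal series.

\begin{prp}\label{prp:Dn}
We have $G(\Theta_n)=\xi\,\Theta_n\exp(-G(\psi_n))$.
\end{prp}
\begin{proof}
Both sides are of the form $\Theta_n\xi+O(\xi^2)$. On both sides the coefficient of $\xi^m$ lies in $J^w_{k,D_n,m}$. Indeed, on the left it is $\Theta_n|T_-(m)$, and on the right it is a linear combination of products $\Theta_n\prod_j\psi_n|T_-(m_j)$ with $\sum_jm_j=m-1$. By Proposition \ref{prp:unique}, applied to the difference, it remains to see that both sides are symmetric.

The left side is symmetric by \eqref{eq:G}, since $\Theta_n$ has no $q^0$-term. By \eqref{eq:q0}, the terms with $t=0$ in $G(\psi_n)$ add up to
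\[
\sum_{a,d\geq1}\frac1a\Big(2k+\sum_{i=1}^n(\zeta_i^a+\zeta_i^{-a})\Big)\xi^{ad}=-\log P(\xi,\zz).
\]
The terms with $t\geq1$ form a symmetric series $S$. Using \eqref{eq:product} we obtain
\[
\xi\,\Theta_n\exp(-G(\psi_n))=q\,\xi\,\delta(\zz)\,P(q,\zz)\,P(\xi,\zz)\exp(-S),
\]
which is symmetric as well.
\end{proof}

As in \cite{GPY,WW21}, we pass to other lattices by pullback.

\begin{prp}\label{prp:pullback}
Let $L$ be an even positive definite lattice and $1\leq n\leq11$. Let $\ell_1,\dots,\ell_n>0$ be vectors in $L^\vee$, not necessarily distinct, such that
\begin{equation}\label{eq:star}
\sum_{i=1}^n(\ell_i,\zz)^2=(\zz,\zz),\qquad\zz\in\C\otimes L.
\end{equation}
Put $\Theta(\tau,\zz)=\eta(\tau)^{24-3n}\prod_{i=1}^n\vartheta(\tau,(\ell_i,\zz))$. Then $\psi=-(\Theta|T_-(2))/\Theta$ is an element of $J^w_{0,L,1}$ with integral Fourier coefficients, and $G(\Theta)=B(\psi)$.
\end{prp}
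\begin{proof}
By \eqref{eq:star}, the map $\iota(x)=((\ell_1,x),\dots,(\ell_n,x))$ embeds $L$ isometrically into $\Z^n$. The image lies in $D_n$, which is the set of vectors of even norm in $\Z^n$. The substitution $\iota^*\varphi(\tau,\zz)=\varphi(\tau,\iota(\zz))$ therefore maps weak Jacobi forms for $D_n$ to weak Jacobi forms for $L$ of the same weight and index. It respects products and commutes with every $T_-(m)$. Since $\iota^*\Theta_n=\Theta\neq0$, we have $\iota^*\psi_n=\psi$, and Proposition \ref{prp:Dn} becomes
\[
G(\Theta)=\xi\,\Theta\exp(-G(\psi)).
\]
By Lemma \ref{lem:psi}, the form $\psi$ has integral coefficients and its $q^0$-term is $2k+\sum_i(\zeta^{\ell_i}+\zeta^{-\ell_i})$. Since $2k-n=24-3n$, the theta block in \eqref{eq:B} is $\Theta$. Summing \eqref{eq:star} over an orthonormal basis of $\R\otimes L$ gives $\sum_i(\ell_i,\ell_i)=\rk(L)$, so $C=1$. Hence $B(\psi)=\xi\,\Theta\exp(-G(\psi))$.
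\end{proof}

\begin{thm}\label{thm:main}
For every root system $R$ whose theta block $\vartheta_R$ has $q$-order $1$,
\[
G(\vartheta_R)=B\Big(-\frac{\vartheta_R|T_-(2)}{\vartheta_R}\Big)
\]
as modular forms on $2U\oplus\underline R_{\mathrm{ev}}(-1)$.
\end{thm}
\begin{proof}
The $q$-order of $\vartheta_R$ is $(\rk(R)+2N)/24$, so $\rk(R)+2N=24$. It follows that $1\leq N\leq11$ and $\rk(R)-N=24-3N$. Let $L=\underline R_{\mathrm{ev}}$. For each positive root $r$, the linear form $\gamma_r$ is non-zero and has non-negative integral coefficients. Thus $\gamma_r(\zz)=(\ell_r,\zz)$ for a vector $\ell_r>0$ in $L^\vee$. These $N$ vectors satisfy \eqref{eq:star} by the definition of $\underline R$. Proposition \ref{prp:pullback} with $n=N$ and $\Theta=\vartheta_R$ gives the identity of series, which is an identity of modular forms by Remark \ref{rmk:modular}.
\end{proof}

\begin{cor}\label{cor:conjecture}
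The theta block conjecture is true. In particular, it holds for the specializations of the functions $\vartheta_R$ considered in \cite{DW}.
\end{cor}
\begin{proof}
Let $\Theta=\eta^{2k-n}\prod_{i=1}^n\vartheta(\tau,a_iz)$ be as in the conjecture, with index $M=\frac12\sum a_i^2\in\Z_{>0}$. Since the $q$-order is $1$, we have $k+n=12$. Hence $1\leq n\leq11$ and $2k-n=24-3n$. Apply Proposition \ref{prp:pullback} to $L=\Z$ with the form $(x,y)=2Mxy$, ordered in the usual way, and to $\ell_i=a_i/(2M)$.
\end{proof}

Two remarks on the estimate of Section \ref{sec:Dn} conclude the paper.

\begin{remark}
For $n\geq4$ and forms invariant under the Weyl group of $D_n$, Lemma \ref{lem:order} can also be deduced by applying Wirthm\"uller's theorem \cite[Theorem 3.6]{Wir92} to $\varphi/\eta^{24t}$. The proof above needs neither the invariance nor generators of the ring of weak Jacobi forms.
\end{remark}

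\begin{remark}
For $4\leq n\leq11$ the powers $\Theta_n^m$ attain equality in Lemma \ref{lem:order}, so the bound is sharp. For $n=12$ the inequality in the proof of Proposition \ref{prp:unique} would read $0\leq0$. This is where the argument needs the weight of the theta block to be positive.
\end{remark}

\end{document}
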